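\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MA}{Monge-Amp\`ere}
\newcommand{\del}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dc}{d^{\C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zz}{{\zeta\bar\zeta}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Unique Continuation for Weak Monge-Amp\`ere Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper proves that a Lipschitz solution of the homogeneous complex \MA\
equation with the same Cauchy data as a smooth solution of maximal rank
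coincides with that solution. The data may be given on a non-characteristic
hypersurface, or on a totally real singular set, where they amount to a
Finsler metric. It follows that Grauert tubes, and the regular models of
Duchamp and Kalka, are determined by their metrics among all Lipschitz weak
solutions, and that no Lipschitz geodesic in the space of K\"ahler metrics
branches off a smooth one. We also show that the Cauchy problem is ill-posed
in the class $C^1$. The proofs use Carleman estimates on the cotangent bundle
and do not require the weak solution to have any leaves.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a complex manifold of dimension $n\ge2$ and let $\dc=i(\db-\del)$.
By a \emph{solution} of the homogeneous \MA\ equation
\begin{equation}
\label{eq:MA}
   (d\dc u)^n=0
\end{equation}
we mean a continuous plurisubharmonic function satisfying \eqref{eq:MA} in
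the sense of Bedford and Taylor \cite{BT}. Equivalently, $u$ is
\emph{maximal}: a plurisubharmonic function lying below $u$ on the boundary
of a relatively compact open set lies below $u$ inside. We call a solution
$U$ \emph{non-degenerate} if it is smooth and $d\dc U$ has rank $n-1$. The
kernel of $d\dc U$ then defines a foliation by complex curves, and $\del U$
is holomorphic along the leaves \cite{BK}.

The solutions supplied by the existence theory often have no such
structure. We ask here whether data that determine a solution among the
non-degenerate ones also determine it among the weak ones.

\subsection*{Previous work}
Suppose that $X$ is Stein, that $U:X\to[0,R)$ is a proper continuous
plurisubharmonic function whose zero set is a compact submanifold $M$, and
that $U$ is a non-degenerate solution off $M$. When $U^2$ is a K\"ahler
potential, $U$ is determined by the Riemannian metric induced on $M$. This is
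the theory of Grauert tubes, due to Lempert-Sz\H{o}ke \cite{LS} and
Guillemin-Stenzel \cite{GS}. Duchamp and Kalka \cite{DK} extended it to
Finsler metrics. They call $(X,M,U)$ a \emph{regular model} if $U$ and
$\theta=\dc U$ lift smoothly to the normal blowup of $M$ (the manifold with
boundary given by polar coordinates along $M$) and
$dU\wedge\theta\wedge(d\theta)^{n-1}$ vanishes nowhere on the blowup.

\begin{theorem}[Duchamp-Kalka \cite{DK}]
\label{thm:DK}
(a) In a regular model, $M$ is totally real of dimension $n$, and
\begin{equation}
\label{eq:F}
  F(v)=\lim_{t\to0^+}\frac{U(c(t))}{t}\,,\qquad v\in TM,\quad c'(0)=Jv\,,
\end{equation}
is a smooth, strongly convex Finsler metric. The leaves are the images of
strips $\{0\le\im\zeta<R\}$, on which $U=\im\zeta$, and their boundary curves
are the geodesics of $F$.

(b) Every real analytic, strongly convex Finsler metric on a compact manifold
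$M$ comes from a real analytic regular model on a complexification of $M$.
Near $M$, this model is unique among real analytic models.
\end{theorem}

The Cauchy problem on a hypersurface was studied for classical solutions by
Bedford and Burns \cite{BB}. Its best known instance is the initial value
problem for geodesics in the space of K\"ahler metrics \cite{Se,Do}.
Rubinstein and Zelditch \cite{RZ} proved that this problem has at most one
$C^3$ solution, and that for a dense set of smooth data it has no $C^3$
solution. They treated $C^1$ solutions of the real \MA\ equation, to which
the problem reduces in the toric case.

In the complex case these uniqueness proofs use the leaves of both solutions,
or else power series. Neither is available for weak solutions. Guan and Li
\cite{GL} construct a solution singular along any compact, smooth, totally
real $n$-manifold, and the regularity they obtain is Lipschitz. The geodesic
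joining two K\"ahler metrics is $C^{1,1}$ \cite{Ch,CTW}, but in general it is
not smooth \cite{LV}; see also \cite{RW}. Dujardin \cite{Du} found $C^{1,\alpha}$
solutions for which the support of $d\dc u$ is non-empty and contains no
holomorphic disc.

\subsection*{Results}
We consider two local situations. In both, $\Omega$ is a ball about the origin
of $\C^n$, $\rho$ is a function on $\Omega$ with $\rho(0)=0$, and
$\Omega_+=\{\rho>0\}$.
\begin{enumerate}
\item[(H)] The function $\rho$ is smooth with $d\rho\ne0$, and $U$ is a
solution on $\Omega_+$ that is smooth and non-degenerate up to $\{\rho=0\}$.
The hypersurface is \emph{non-characteristic}: $\del\rho$ does not vanish on
the kernel of $d\dc U$.
\item[(S)] $\Omega$ is a coordinate ball in a regular model $(X,M,U)$,
centered at a point of $M$, and $\rho=U$.
\end{enumerate}
Nothing is assumed to be real analytic. The other results of the paper all
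rest on the next one.

\begin{theorem}
\label{thm:local}
In either situation, let $u$ be a Lipschitz solution on $\Omega_+$ such that
$(u-U)/\rho\to0$ uniformly as $\rho\to0$. Then $u=U$ near the origin.
\end{theorem}

By a \emph{weak model function} for $M$ we mean a continuous plurisubharmonic
function $u\ge0$ on a neighborhood of $M$, with zero set $M$, that is a locally
Lipschitz solution off $M$. We say that $u$ \emph{induces} $F$ if \eqref{eq:F}
holds for each $v$, with $u$ in place of $U$.

\begin{theorem}
\label{thm:models}
(a) Let $(X,M,U)$ be a regular model, and let $u$ be a weak model function
inducing the same Finsler metric. Then $u=U$ near $M$. If $u$ maps a connected
open set $X'\subset X$ properly onto $[0,R')$, then $X'=\{U<R'\}$ and $u=U$ on
all of $X'$.

(b) Let $M$ be a compact, real analytic, totally real $n$-manifold in a complex
$n$-manifold. A weak model function that induces a real analytic, strongly
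convex Finsler metric on $M$ coincides near $M$ with the model of
Theorem~\ref{thm:DK}(b). If the metric is Riemannian, it is therefore the
Grauert tube function.
\end{theorem}

Next comes a nonlinear analogue of Holmgren's theorem.

\begin{theorem}
\label{thm:leaves}
Let $U$ be a non-degenerate solution and $u$ a $C^1$ solution on a complex
manifold. Then the support of $u-U$ is a union of leaves of $U$.
\end{theorem}

Now let $(N,\omega)$ be a compact K\"ahler manifold. A family $\varphi_t$,
$0\le t<T$, is a \emph{weak geodesic} if $h(x)+\varphi_{\re\zeta}(x)$ is a
solution in the variables $(x,\zeta)$, for every local potential $h$ of
$\omega$. It is then convex in $t$, so the initial velocity $\dot\varphi_0$
exists pointwise. It is a \emph{smooth geodesic} if it is also smooth on
$N\times[0,T)$ and each $\omega+d\dc\varphi_t$ is K\"ahler.

\begin{theorem}
\label{thm:geodesics}
Let $\psi_t$ be a smooth geodesic, and let $\varphi_t$ be a weak geodesic that
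is locally Lipschitz on $N\times[0,T)$. If $\varphi_0=\psi_0$ and
$\dot\varphi_0=\dot\psi_0$, then $\varphi_t=\psi_t$ for as long as both are
defined.
\end{theorem}

In particular, this applies to the geodesic joining any two K\"ahler
potentials. Finally, we lower the ill-posedness theorem of \cite{RZ} from
$C^3$ to $C^1$ when the initial metric is real analytic.

\begin{corollary}
\label{cor:illposed}
(a) If $\omega$ is real analytic, there is a dense set of $f\in C^\infty(N)$
for which no $C^1$ weak geodesic, however short, satisfies $\varphi_0=0$ and
$\dot\varphi_0=f$.

(b) For $M$ as in Theorem~\ref{thm:models}(b), a dense set of smooth Finsler
metrics, and a dense set of smooth Riemannian metrics, are induced by no weak
model function of class $C^1$ off $M$.
\end{corollary}

We borrow from \cite{Se,Do} the description of a smooth solution by the graph
of $\del U$ in the cotangent bundle. Section~\ref{sec:graph} places this graph
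in the zero set of an almost holomorphic function $G$. For a Grauert tube,
$G=0$ is the familiar complex eikonal equation. Section~\ref{sec:max} provides
a maximum principle that takes the place of the leaves of $u$. In
Section~\ref{sec:estimates} we use it to bound $G(z,\del u)$ by a high power of
$|\del u-\del U|$, then $u-U$ by $G(z,\del u)$, and $\del u-\del U$ by a small
power of $|u-U|$. These three estimates are combined in
Section~\ref{sec:local} to prove Theorem~\ref{thm:local}. The global results
are deduced in Section~\ref{sec:global}.

\begin{remark}
Both hypotheses on $U$ in (H) are needed: with $\rho=\im z_1$ on $\C^2$,
compare $U=0$ with $u=\rho^2$, and $U=\rho^2$ with $u=2\rho^2$. We do not know
whether Theorem~\ref{thm:local} holds for merely continuous $u$, or whether
uniqueness holds when neither solution is smooth.
\end{remark}

\section{The graph of the smooth solution}
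\label{sec:graph}

Until the end of Section~\ref{sec:local} we work under the hypotheses of
Theorem~\ref{thm:local}, and we shrink $\Omega$ whenever convenient. Put
$Y=\{\rho=0\}$. We regard $\del f$ as the vector $(\del f/\del z_j)$, and write
\[
   p\cdot a=\sum p_ja_j\,,\qquad Lf(a)=\sum f_{j\bar k}\,a_j\bar a_k\,.
\]
The cotangent bundle $\Omega\times\C^n$ has coordinates $(z,p)$ and carries the
form $\lambda=p\cdot dz$. In case (H) we add the same real linear function to
$u$ and $U$, so that $\del U$ does not vanish on the kernel of $d\dc U$. In
both cases, that kernel is then spanned by a unique field $Z$ with
$\del U\cdot Z=1$. Let $\Gamma$ be the closure in $\Omega\times\C^n$ of the
graph of $\del U$ over $\Omega_+$, and let $\Sigma(z_0)\subset\C^n$ be its fiber
over $z_0\in Y$.

\begin{lemma}
\label{lem:basic}
(i) On $\Omega_+$, $\rho$ is comparable to the distance to $Y$, and
$|\nabla^kU|+|\nabla^k\rho|\le C_k\rho^{1-k}$ for $k\ge1$.

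(ii) $\Gamma$ is a smooth submanifold with boundary. In case (H), $\Sigma(z_0)$
is a point. In case (S), it is a smooth compact hypersurface in a totally real
$n$-dimensional subspace of $\C^n$. In both cases it varies smoothly with $z_0$,
and $\dist(\del U(z),\Sigma(z_0))\le C|z-z_0|$.

(iii) $Z$ is bounded, $|\del\rho\cdot Z|\ge c>0$, and there is a constant $K\ge1$
such that
\begin{equation}
\label{eq:K}
   |L\rho(a)|+2|a|^2\le K\bigl(LU(a)+|\del\rho\cdot a|^2\bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
In case (H) all of this is clear, because the right side of \eqref{eq:K} is
positive definite.

In case (S), take smooth coordinates $(x,y)$ with $M=\{y=0\}$, and put $r=|y|$.
On the blowup, $U/r$ is smooth and positive. This gives (i), and shows that
$\sigma=(z,\del U)$ extends smoothly to the blowup. We have
\begin{equation}
\label{eq:lambda}
   2\sigma^*\lambda=dU+i\theta\,.
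\end{equation}
A vector in the kernel of $d\sigma$ is annihilated by $dU$, $\theta$ and
$d\theta$, and so is zero. The limit of $dU$ along the normal ray $Jv$ is the
covector that vanishes on $TM$ and sends $Jv'$ to $dF_v(v')$. By strong
convexity, different rays give different covectors. Thus $\sigma$ is a proper
injective immersion. This proves (ii), the totally real subspace being the
conormal space of $M$.

The kernel of $d\theta$ is a smooth plane field on the blowup, on which $dU$ and
$\theta$ are independent. Hence $Z$ is bounded. The volume form
$dU\wedge\theta\wedge(d\theta)^{n-1}$ is comparable to $r^{1-n}$ times the
Euclidean one. The $n-1$ eigenvalues of $LU$ on $\ker\del U$ therefore have
product at least $cr^{1-n}$. Each is at most $C/r$, so each is at least $c'/r$.
To obtain \eqref{eq:K}, write $a=(\del U\cdot a)Z+a'$ with $a'\in\ker\del U$.
\end{proof}

\begin{proposition}
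\label{prop:G}
Let $d$ denote the distance to $\Gamma$. There is a smooth complex valued
function $G$ on $\Omega\times\C^n$, bounded with all its derivatives, such that
\begin{align}
\label{eq:flat}
  |\db G|+|\nabla\db G|&\le C_k\,d^k\quad\text{for every $k$,}\\
\label{eq:Gq}
  G(z,\del U(z)+q)&=q\cdot Z(z)+O(|q|^2)\quad\text{uniformly on $\Omega_+$.}
\end{align}
\end{proposition}

\begin{proof}
Equation~\eqref{eq:lambda} holds in both cases, and shows that $\Gamma$ is
Lagrangian for the real symplectic form $\re d\lambda$. A vector $V\in T\Gamma$
therefore lies in the kernel of $d\lambda|_{T\Gamma}=\frac i2d\theta$ if and
only if $iV\in T\Gamma$. So $T\Gamma\cap iT\Gamma$ is a complex line. It is
spanned by a vector $\widehat Z$ with $\lambda(\widehat Z)=1$, which projects to
$Z$. The space $T\Gamma+iT\Gamma$ is a complex hyperplane, namely the kernel of
$d\lambda(\cdot,\widehat Z)$. It does not contain the radial vector $(0,p)$,
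because
\begin{equation}
\label{eq:pairing}
   d\lambda\bigl((0,q),\widehat Z\bigr)=q\cdot Z\,.
\end{equation}
It follows that the points $(z,\mu p)$, with $(z,p)\in\Gamma$ and $\mu\in\C$
near $1$, form a generic submanifold with boundary, which we call $\Lambda$. Its
complex tangent spaces have dimension two, and are spanned by the radial vector
and the dilate of $\widehat Z$. Hence $\mu$ is a CR function on $\Lambda$.

A smooth CR function on a generic submanifold has a smooth extension $H$ such
that $\db H$ vanishes to infinite order along the submanifold
\cite[Chapter~9]{Bog}. This remains true up to the boundary. Indeed, enlarge
$\Lambda$ to a generic submanifold $\Lambda'$ without boundary, and extend $\mu$
smoothly. Take local coordinates $(x,r)$ with $\Lambda'=\{r=0\}$, and
$(0,1)$ vector fields $V_j$ with $V_jr_k=\delta_{jk}$. The operator $\sum r_jV_j$
is the sum of $\sum r_j\,\del/\del r_j$ and terms that raise the degree in $r$.
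So the conditions $\sum r_jV_jH=0$ and $H|_{\Lambda'}=\mu$ determine the Taylor
coefficients of $H$ in $r$, as smooth functions of $x$. Borel's lemma gives a
smooth $H$ with these coefficients. Along the interior of $\Lambda$ it has the
same jet as the extension just quoted. Hence $\db H$ is flat along all of
$\Lambda$, and the local choices of $H$ can be patched by a partition of unity.

Let $G$ be $H-1$ multiplied by a cutoff function equal to $1$ near $\Gamma$.
Then \eqref{eq:flat} holds. Along $\Gamma$, the differential $dG$ is complex
linear, vanishes on $T\Gamma$, and equals $1$ on the radial vector. It is
therefore $d\lambda(\cdot,\widehat Z)$, and \eqref{eq:pairing} gives
\eqref{eq:Gq}.
\end{proof}

\section{Approximation and the maximum principle}
\label{sec:max}

We first replace $u$ by $C^{1,1}$ functions that satisfy the equation exactly,
except on a set where their gradients are close to $\del U$. Their second
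derivatives are not uniformly bounded, but these will not enter any estimate.
Fix concentric balls $B\Subset B'\Subset\Omega$, and for small $\eta>0$ put
\begin{equation}
\label{eq:eps}
  \eps=e^{-1/\eta}+\eta^{-1}\sup_{0<\rho\le6\eta}|u-U|\,,\qquad
  D=\overline B\cap\{\rho\ge\eta\}\,.
\end{equation}
By hypothesis, $\eps\to0$ as $\eta\to0$. Constants denoted by $c$ and $C$ never
depend on $\eta$.

\begin{lemma}
\label{lem:approx}
There are a function $v$ of class $C^{1,1}$ near $D$, and a closed set
$S\subset D$ containing $D\cap\{\rho=\eta\}$, such that
\begin{enumerate}
\item[(i)] $|v-u|\le36\eps\eta$ and $|\del v|\le C$ on $D$;
\item[(ii)] $|\del v-\del U|\le C\eps$ on $S$;
\item[(iii)] $v$ is a solution near each point of $D\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa(s)=(s-6)^2-2$ and $U_1=U+\eps\eta\,\kappa(\rho/\eta)$. On
$\{0<\rho<6\eta\}$,
\[
  LU_1(a)\ge LU(a)-12\eps|L\rho(a)|+2\eps\eta^{-1}|\del\rho\cdot a|^2\,,
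\]
which is non-negative for small $\eta$, by \eqref{eq:K}. We have $U_1\ge u$ where
$\rho\le4\eta$, and $U_1\le u$ where $11\eta/2\le\rho\le6\eta$. So the function
$g$, equal to $\max(u,U_1)$ for $\rho<6\eta$ and to $u$ elsewhere, is
plurisubharmonic on $\Omega_+$. It satisfies $u\le g\le u+35\eps\eta$ and
$|\nabla g|\le C$. Put $D'=B'\cap\{\rho>\eta/2\}$. Convolution of $g$ with a
sufficiently narrow kernel gives a smooth plurisubharmonic function $g_1$ near
$\overline{D'}$ with
\[
  u\le g_1\le u+36\eps\eta\,,\qquad|\nabla g_1|\le C\,,
\]
and with $|\del g_1-\del U|\le C\eps$ where $\rho\le3\eta$.

Choose a smooth function $b\ge0$, compactly supported in
$B'\cap\{\rho>\eta\}$, such that $|\nabla b|\le C\eps$ and $b=100\eps\eta$ on
$\overline B\cap\{\rho\ge2\eta\}$. Let $v$ be the largest plurisubharmonic
function on $D'$ below $f=g_1+b$. Since $g_1\le v\le f$, we have $v=g_1$ off the
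support of $b$. In particular $v$ extends by $g_1$ across $\del D'$. For small
$h\in\C^n$ the functions
\[
  v(z+h)-C|h|\qquad\text{and}\qquad
  \tfrac12\bigl(v(z+h)+v(z-h)\bigr)-A_\eta|h|^2
\]
lie below $f$, and hence below $v$; here $A_\eta$ depends on the second
derivatives of $f$. (This device comes from \cite{BT}; see \cite{Be} for its use
with obstacles.) So $|\nabla v|\le C$ and the real Hessian of $v$ is bounded
above. Being subharmonic, $v$ is $C^{1,1}$.

Maximality of $u$ gives $v\le u+36\eps\eta$, which completes (i). It also shows
that the contact set $S=D\cap\{v=f\}$ lies in $\{\rho<2\eta\}$. Because
$\del v=\del f$ on $S$, we get (ii). Near a point where $v<f$, take a ball on
which $\sup v<\inf f$. Replacing $v$ on this ball by the solution with the same
boundary values gives a competitor, which must equal $v$. This proves (iii).
\end{proof}

A \emph{test line} at the jet $(z,p,t)\in\C^n\times\C^n\times\R$ is a map
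\[
  \zeta\mapsto\bigl(z+\zeta a,\;p+\zeta b,\;t+2\re(\zeta\,p\cdot a)\bigr)\,,
  \qquad\zeta\in\C,\quad|a|^2+|b|^2=1\,.
\]
It imitates a leaf, along which the gradient of a solution is holomorphic and
the solution itself is harmonic. For a function $\Psi(z,p,t)$, we denote by
$\Psi_\zeta$, $\Psi_{\bar\zeta}$ and $\Psi_\zz$ its derivatives at $\zeta=0$
along a test line.

\begin{proposition}
\label{prop:max}
Let $v$ be a $C^{1,1}$ solution near $z_*$, and let $\Psi(z,p,t)$ be smooth and
real. If $\Psi(z,\del v,v)$ has a local maximum at $z_*$, then $\Psi_\zz\le0$
along some test line at $(z_*,\del v(z_*),v(z_*))$.
\end{proposition}

\begin{proof}
Subtracting $|z-z_*|^4$ from $\Psi$, we may assume that the maximum is strict. On
the boundary of a small ball about $z_*$, approximate $v$ uniformly by smooth
functions with bounded $C^2$ norms. By \cite{CKNS}, these are the boundary values
of smooth, strictly plurisubharmonic functions $v_k$ whose complex Hessians have
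determinant $1/k$. The comparison principle shows that $v_k\to v$ uniformly. The
interior estimate of \cite[Section~6]{BT} bounds the second derivatives of
$v_k$, on compact subsets of the ball, in terms of the $C^2$ norms of the
boundary values and of the $n$th root of the determinant. These bounds do not
depend on $k$. Hence $v_k\to v$ in $C^1$ near $z_*$, and $\Psi(z,\del v_k,v_k)$
has local maxima at points $z_k\to z_*$.

Let $a_1,\dots,a_n$ be an orthonormal eigenbasis for $Lv_k$ at $z_k$, with
eigenvalues $\lambda_i$. Put $\mathcal L=\sum\lambda_i^{-1}\del_{a_i}\db_{a_i}$.
At $z_k$ we have $\mathcal Lv_k=n$, and differentiating the equation gives
$\mathcal L(\del v_k)=0$. The vectors $b_i=\del_{a_i}(\del v_k)$ are bounded, and
$|\db_{a_i}(\del v_k)|=\lambda_i$. Let $Q_k(a,b)$ be the Hermitian form that gives
$\Psi_\zz$ at the jet of $v_k$ at $z_k$. The chain rule yields
\[
  0\ge\mathcal L\bigl(\Psi(z,\del v_k,v_k)\bigr)
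   =\sum_i\lambda_i^{-1}\bigl(Q_k(a_i,b_i)+O(\lambda_i)\bigr)+n\Psi_t\,.
\]
Because $\sum\lambda_i^{-1}\ge k^{1/n}$, some index $i$ satisfies
$Q_k(a_i,b_i)\le O(k^{-1/n})$. A subsequence of these vectors $(a_i,b_i)$ has a
non-zero limit, and normalizing it gives the test line.
\end{proof}

\section{Three weighted estimates}
\label{sec:estimates}

Fix $z_0\in Y$ in the ball concentric with $B$ of half its radius. No constant
below depends on $z_0$. Define functions of the jet $(z,p,t)$ by
\begin{gather*}
  w=t-U(z)\,,\qquad q=p-\del U(z)\,,\\
  \beta=\rho-K\rho^2+|z-z_0|^2\,,\qquad\phi=\beta+Kw\,.
\end{gather*}
Notice that $d\le|q|$. We regard any function of the jet also as a function on
$D$, by setting $p=\del v$ and $t=v$. Only test lines at these jets will be used.

We may assume that $\Omega$ was chosen so that $K\rho\le1/4$ and
$K|u-U|\le\rho/8$, and so that $|\del\beta\cdot Z|\ge c$. For small $\eta$ we then
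have, on $D$,
\begin{equation}
\label{eq:compare}
  K|w|\le\rho/4\,,\qquad \beta\ge\tfrac34\rho+|z-z_0|^2\,,\qquad
  \beta/2\le\phi\le2\beta\,.
\end{equation}
Along a test line $w_\zz=-LU(a)$. So \eqref{eq:K} gives
\begin{equation}
\label{eq:phi}
  \phi_\zz=-K\,LU(a)+(1-2K\rho)L\rho(a)-2K|\del\rho\cdot a|^2+|a|^2\le-|a|^2\,.
\end{equation}
This is the reason for including the unknown $w$ in the weight $\phi$.

Fix $s_0\le1$ so small that the compact sets $D_s=D\cap\{\phi\le s\}$, for
$s\le s_0$, stay away from $\del B$. Proposition~\ref{prop:max} gives the
following alternative.
\begin{quote}
$(*)$ At a point where $\Psi$ attains its maximum over $D_s$, either $z\in S$, or
$\phi=s$, or $\Psi_\zz\le0$ along some test line.
\end{quote}
For $\tau\ge1$ and $s\le s_0$, put
\[
   \|f\|_\tau=\sup_{D_s}|f|e^{-\tau\phi}\,.
\]
The constants below are independent of $\tau$ and $s$.

The function $\chi=-\tau\phi+|p|^2$ satisfies $\chi_\zz\ge1$ and
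$|\chi_\zeta|\le C\tau$, and $e^\chi$ is comparable to $e^{-\tau\phi}$. For any
vector valued function $f$ of the jet,
\begin{equation}
\label{eq:weight}
  \bigl(|f|^2e^{2\chi}\bigr)_\zz\ge
  2|f|e^{2\chi}\bigl(|f|-|f_\zz|-C\tau|f_{\bar\zeta}|\bigr)\,.
\end{equation}
To see this, let $h=\chi(0)+2\chi_\zeta(0)\zeta$, so that $\chi-\re h$ vanishes to
second order. The left side equals
$(|fe^h|^2)_\zz+2|f|^2e^{2\chi}\chi_\zz$. The first term is at least
$-2|fe^h|\,|(fe^h)_\zz|$, and $(fe^h)_\zz=e^h(f_\zz+h'f_{\bar\zeta})$.

\begin{lemma}
\label{lem:G}
For every $k$,
\[
  \|G\|_\tau\le C_k\bigl(e^{-\tau s}+\eps+\tau\|d^k\|_\tau\bigr)\,.
\]
\end{lemma}

\begin{proof}
Apply $(*)$ to $|G|^2e^{2\chi}$. The function $G$ is bounded, and $|G|\le C\eps$
on $S$. In the third case of $(*)$, \eqref{eq:weight} and \eqref{eq:flat} give
$|G|\le C_k\tau d^k$ at the maximum point.
\end{proof}

The second estimate uses only first derivatives. By \eqref{eq:Gq} and the bound
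$|\del\beta\cdot Z|\ge c$, there is a constant $c_1>0$ such that
\begin{equation}
\label{eq:HJ}
  q=\mu\,\del\beta,\quad\mu\in\R,\quad|\mu|\le c_1
  \qquad\Longrightarrow\qquad|G|\ge c_1|\mu|\,.
\end{equation}

\begin{lemma}
\label{lem:w}
There is a constant $\delta_0>0$ such that, if $|q|\le\delta_0$ on $D_s$, then
\[
  \|w\|_\tau\le C\bigl(e^{-\tau s}+\eps+\|G\|_\tau\bigr)\,.
\]
\end{lemma}

\begin{proof}
The function $w$ is bounded, and $|w|\le C\eps$ where $\rho=\eta$. So we need only
consider a positive interior maximum of $|w|e^{-\tau\phi}$. At such a point,
$q=\tau w(\del\beta+Kq)$. Since $\del\beta\ne0$, this means that
$q=\mu\,\del\beta$ with $\mu$ real and $\tau w(1+K\mu)=\mu$. We have
$|\mu|\le C\delta_0$. If $\delta_0$ is small, then $|w|\le2|\mu|\le C|G|$ by
\eqref{eq:HJ}.
\end{proof}

A small Lipschitz function need not have a small gradient. The third estimate
recovers such a bound from the equation.

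\begin{lemma}
\label{lem:q}
We have
\[
  \|q\|_\tau^2\le C\bigl(e^{-2\tau s}+\eps^2+\tau^4\|w\rho^{-5}\|_{2\tau}\bigr)\,.
\]
\end{lemma}

\begin{proof}
Consider a test line, and put $\ell=LU(a)$. The vector $-q_{\bar\zeta}$ is the
complex Hessian of $U$ applied to $\bar a$. That Hessian is semidefinite, of norm
at most $C/\rho$, so $|q_{\bar\zeta}|^2\le C\ell/\rho$. The vector $-q_\zz$ is
obtained by applying $\del$ to the function $z\mapsto LU(a)$. On a ball of radius
$c\rho$ this function lies between $0$ and $C/\rho$, and its second derivatives
are at most $C\rho^{-3}$. Taylor's formula, with a step of length
$c(\ell\rho^3)^{1/2}$, gives $|q_\zz|^2\le C\ell\rho^{-3}$. Hence, by
\eqref{eq:weight},
\begin{equation}
\label{eq:q1}
  \bigl(|q|^2e^{2\chi}\bigr)_\zz\ge
   |q|^2e^{2\chi}-C_1\tau^2\ell\rho^{-3}e^{-2\tau\phi}\,.
\end{equation}

We cancel the last term by using $w_\zz=-\ell$. Take any
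$m>\|w\rho^{-5}\|_{2\tau}$, and set
\[
  \psi=-5\log\rho-2\tau\phi\,,\qquad y=-we^\psi/m\,,\qquad\Phi=\rho^2e^y\,.
\]
Then $|y|\le1$ on $D_s$, and
\begin{align*}
  y_\zz&=\ell e^\psi/m+2\re(y_\zeta\psi_{\bar\zeta})-y|\psi_\zeta|^2+y\psi_\zz\,,\\
  \Phi_\zz/\Phi&=y_\zz+2(\log\rho)_\zz+|y_\zeta+2(\log\rho)_\zeta|^2\,.
\end{align*}
Completing the square gives
\[
  |y_\zeta+2(\log\rho)_\zeta|^2+2\re(y_\zeta\psi_{\bar\zeta})
  \ge-|\psi_\zeta|^2-4|(\log\rho)_\zeta|\,|\psi_\zeta|\,.
\]
By Lemma~\ref{lem:basic}(i), the first derivatives of $\psi$ and $\log\rho$ are
$O(\tau/\rho)$, and their second derivatives are $O(\tau/\rho^2)$. Therefore
\begin{equation}
\label{eq:q2}
  \Phi_\zz\ge\Phi\bigl(\ell e^\psi/m-C\tau^2\rho^{-2}\bigr)
   \ge\frac{\ell\rho^{-3}e^{-2\tau\phi}}{3m}-C\tau^2\,.
\end{equation}
Let $\Psi=|q|^2e^{2\chi}+3C_1\tau^2m\Phi$. By \eqref{eq:q1} and \eqref{eq:q2},
$\Psi_\zz\ge|q|^2e^{2\chi}-C\tau^4m$. In each case of $(*)$, the maximum of $\Psi$
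is thus at most $C(e^{-2\tau s}+\eps^2+\tau^4m)$. Now let $m$ decrease to
$\|w\rho^{-5}\|_{2\tau}$.
\end{proof}

\section{Local uniqueness}
\label{sec:local}

The factor $\rho^{-5}$ in Lemma~\ref{lem:q} is harmless once $u$ and $U$ are known
to agree to high order. We prove this first.

\begin{proposition}
\label{prop:order}
For every $k\ge2$, we have $|u-U|\le C_k\rho^k$ in some neighborhood of the origin.
\end{proposition}

\begin{proof}
The values of $\del v$ and $\del U$ lie in a fixed ball. On this ball there is a
smooth, strictly plurisubharmonic function $\Theta(p)$ comparable to
$\dist(p,\Sigma(z_0))^2$, with bounds independent of $z_0$. In case (H), take the
squared distance itself. In case (S), start with the squared distance to the
totally real subspace containing $\Sigma(z_0)$, which is strictly
plurisubharmonic. Add a small multiple of the square of a defining function for
$\Sigma(z_0)$ in that subspace, composed with the orthogonal projection.

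By \eqref{eq:phi}, $(\Theta-C\phi)_\zz>0$ along every test line. If $C$ is large,
then $\Theta-C\phi\le0$ where $\phi=s_0$. By Lemmas~\ref{lem:basic}(ii) and
\ref{lem:approx}(ii), we also have $\Theta-C\phi\le C\eps^2$ on $S$. So $(*)$ gives
\[
   d^2\le C\bigl(\Theta+|z-z_0|^2\bigr)\le C(\phi+\eps^2)\qquad\text{on }D_{s_0}\,.
\]
Lemma~\ref{lem:G}, with $s=s_0$ and exponent $2k+2$, now yields
$\|G\|_\tau\le C_k(\tau^{-k}+\tau\eps)$. At a given point we choose $\tau=1/\phi$,
and obtain
\begin{equation}
\label{eq:Gsmall}
   |G|\le C_k\bigl(\beta^k+\eps/\beta\bigr)\qquad\text{on }D_{s_0}\,.
\end{equation}

Choose $s<s_0/2$, independent of $z_0$, so small that $C_ks^k\le c_1^2/2$ and that
$|u-U|\le c_1\beta/(2k)$ where $\beta\le s$. Put $h(\beta)=c_1\beta^k/(ks^{k-1})$. We
claim that $|u-U|\le h(\beta)$ where $\beta\le s$. If not, there is a $\gamma>0$
such that, for all small $\eta$, the maximum of $|w|-h(\beta)$ over
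$D\cap\{\beta\le s\}$ is at least $\gamma$. By \eqref{eq:compare}, both $\rho$ and
$\beta$ are at least $\gamma$ at the maximum point. The choice of $s$ excludes
$\beta=s$ for small $\eta$. So the maximum is interior, and
$q=\pm h'(\beta)\del\beta$ there. From \eqref{eq:HJ} and \eqref{eq:Gsmall} we get
\[
  c_1^2(\beta/s)^{k-1}\le\tfrac12c_1^2(\beta/s)^{k-1}+C_k\eps/\beta\,.
\]
This is false for small $\eta$, and the claim follows. For $z$ near the origin, take
$z_0$ to be the nearest point of $Y$. Then $\beta(z)\le C\rho(z)$, and the claim
gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Shrink $\Omega$ so that $|u-U|\le C\rho^{15}$ on $\Omega_+$, and repeat the
constructions of Sections~\ref{sec:max} and \ref{sec:estimates} with $z_0=0$. By
\eqref{eq:eps}, $\eps\eta\le C\eta^{15}$. Hence
\begin{equation}
\label{eq:w15}
   |w|\le C\rho^{15}\qquad\text{on }D\,.
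\end{equation}
Define the non-decreasing function
\[
   E(s)=\limsup_{\eta\to0}\ \sup_{D_s}|q|\,.
\]
By \eqref{eq:w15}, $|w|\rho^{-5}\le C\phi^{10}$. Lemma~\ref{lem:q}, applied on
$D_{s_0}$, then gives $\|q\|_\tau^2\le C(\eps^2+\tau^{-6})$. Taking $\tau=1/s$, we
find that
\begin{equation}
\label{eq:start}
   E(s)\le Cs^3\,.
\end{equation}

We claim that there is a $\delta_1>0$ such that, whenever $\delta\le\delta_1$ and
$\sqrt\delta<s\le s_0$,
\begin{equation}
\label{eq:step}
   E(s)<\delta\qquad\Longrightarrow\qquad E(s-\sqrt\delta)<\delta/4\,.
\end{equation}
Indeed, suppose that $E(s)<\delta\le\delta_0$. For small $\eta$ we have
$d\le|q|\le\delta$ on $D_s$. Moreover $|w|\rho^{-5}\le C|w|^{1/2}$ by
\eqref{eq:w15}. Lemmas~\ref{lem:q}, \ref{lem:w} and \ref{lem:G}, the last with
$k=14$, give in turn
\begin{align*}
  \|q\|_\tau^4&\le C\bigl(e^{-4\tau s}+\eps+\tau^8\|w\|_{4\tau}\bigr)\,,\\
  \|w\|_{4\tau}&\le C\bigl(e^{-4\tau s}+\eps+\|G\|_{4\tau}\bigr)\,,\\
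  \|G\|_{4\tau}&\le C\bigl(e^{-4\tau s}+\eps+\tau\delta^{10}\|q\|_\tau^4\bigr)\,.
\end{align*}
With $\tau=1/\delta$, these combine to give
\[
  \|q\|_\tau^4\le C\delta^{-8}\bigl(e^{-4\tau s}+\eps\bigr)+C\delta\|q\|_\tau^4\,.
\]
For small $\delta$ the last term can be absorbed on the left. Letting $\eta\to0$
gives $E(s-\sqrt\delta)\le C\delta^{-2}e^{-1/\sqrt\delta}$, and \eqref{eq:step}
follows.

By \eqref{eq:start}, we can choose $s$ so that $\delta=s^2/16$ satisfies
$E(s)<\delta\le\delta_1$. Apply \eqref{eq:step} repeatedly. The total decrease in
the argument of $E$ is $\sum_{j\ge0}2^{-j}\sqrt\delta=s/2$, so $E(s/2)=0$. Thus, on
$\Omega_+\cap\{\beta<s/4\}$, we have $\del v\to\del U$ and $v\to u$ locally
uniformly. Hence $u-U$ is locally constant there. It tends to zero along $Y$, so it
vanishes near the origin.
\end{proof}

\section{Global uniqueness}
\label{sec:global}

\subsection{Continuation across a hypersurface}
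For $C^1$ solutions, agreement on one side of a hypersurface gives the Cauchy data
at once.

\begin{proof}[Proof of Theorem~\ref{thm:leaves}]
Let $A$ be the support of $u-U$. Suppose that an open coordinate ball
$\{\rho<0\}$ misses $A$ and has a boundary point $z_*\in A$. Since $u$ is $C^1$,
$u-U=o(\rho)$ uniformly near $z_*$. By Theorem~\ref{thm:local}, the sphere must be
characteristic at $z_*$. So every smooth real vector field tangent to the leaves is
tangent to all such spheres at their points of contact with $A$. Bony's theorem
\cite[Th\'eor\`eme~2.1]{Bon} says that an integral curve of such a field that meets
the closed set $A$ is contained in $A$.
\end{proof}

A Lipschitz solution might have a corner along the hypersurface. The next lemma
excludes this in the cases we need.

\begin{lemma}
\label{lem:corner}
Let $U$ be a non-degenerate solution and $u$ a Lipschitz solution on $\Omega$, and
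let $Y=\{\rho=0\}$ be a smooth non-characteristic hypersurface through the origin.
Suppose that $u=U$ where $\rho\le0$. Suppose also that $u\ge U-k\rho$ where
$\rho\ge0$, for a constant $k$ such that $L(U-k\rho)$ is positive definite on
$\ker\del\rho$ at the origin. Then $u=U$ near the origin.
\end{lemma}

\begin{proof}
Increase $k$ slightly, so that $u-U+k\rho\ge c\rho$ where $\rho\ge0$. For large
$k'$ and small $\gamma>0$, the function
\[
  \psi=U-k\rho+k'\rho^2-\gamma|z-z_0|^2
\]
is plurisubharmonic on a small ball $B$ about the origin. Here $z_0$ is any point of
$Y$ in the ball of half the radius. If $B$ is small enough, then
$u-\psi\ge\gamma|z-z_0|^2+C\min(\rho,0)$ on $B$.

For small $h\in\C^n$, let $W=B\cap\{\rho>-C_0|h|\}$, where $C_0$ is a Lipschitz
constant for $\rho$. On $\del W$ we have
\[
  u(z+h)-u(z)-dU(z_0)h\le C|h|\bigl(|z-z_0|+|h|\bigr)\,.
\]
This holds on the spherical part because $u$ is Lipschitz, and on the rest because
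$u=U$ at both $z$ and $z+h$. For any $\kappa>0$, the right side is at most
\[
  C\kappa|h|+C_\kappa|h|^2+\mu|h|(u-\psi)\,,\qquad\mu=C/(\gamma\kappa)\,.
\]
The function $u(\cdot+h)+\mu|h|\psi$ is plurisubharmonic, and $(1+\mu|h|)u$ is
maximal. So the resulting inequality holds throughout $W$. Letting $h\to0$, we
obtain
\[
  |du(z)-dU(z_0)|\le C\bigl(\kappa+(u-\psi)(z)/\kappa\bigr)
\]
at each point of $B\cap\{\rho>0\}$ where $u$ is differentiable. For $z$ near the
origin, let $z_0$ be the nearest point of $Y$, so that $(u-\psi)(z)\le C\rho(z)$, and
take $\kappa=\rho(z)^{1/2}$. Then $|d(u-U)|\le C\rho^{1/2}$ almost everywhere. Hence
$|u-U|\le C\rho^{3/2}$, and Theorem~\ref{thm:local} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geodesics}]
Let $t=\re\zeta$. Locally, put $U=h+\psi_t$ and $u=h+\varphi_t$, where $h$ is a
potential for $\omega$. The form $d\dc U$ is positive on the slices
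$N\times\{\zeta\}$. So $U$ is non-degenerate, and the level sets of $t$ are
non-characteristic. The quotients $(\varphi_t-\varphi_0)/t$ decrease to the
continuous function $\dot\psi_0$, and the convergence is uniform by Dini's theorem.
Theorem~\ref{thm:local} and the compactness of $N$ give $\varphi_t=\psi_t$ for small
$t$. If equality holds on $[0,t_0]$, apply Lemma~\ref{lem:corner} with $\rho=t-t_0$.
Since $\rho$ is pluriharmonic, $k$ may be taken to be a Lipschitz constant for
$u-U$. Equality therefore extends beyond $t_0$.
\end{proof}

\subsection{Weak models}
It remains to pass from the pointwise limit \eqref{eq:F} to the uniform hypothesis of
Theorem~\ref{thm:local}.

\begin{lemma}
\label{lem:uniform}
Let $(X,M,U)$ be a regular model, and let $u$ be a weak model function. Then $u$ is
Lipschitz near $M$. If $u$ and $U$ induce the same metric over an open set
$O\subset M$, then $u=U$ near each point of $O$.
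\end{lemma}

\begin{proof}
Let $W=\{U<r\}$, with $r$ small. Maximality of $U$ gives $u\le CU$ on $W$. Because $X$
is Stein, there are finitely many holomorphic vector fields $V_j$ spanning the
tangent spaces near $\overline W$. For small $h=(h_j)$, let $\Phi_h$ be the time-one
map of $\sum h_jV_j$. Then $u\circ\Phi_h\le u+C|h|$ on $M\cup\del W$, and hence on $W$,
by maximality of $u$. So $u$ is Lipschitz near $M$.

Near a point of $O$, choose holomorphic coordinates $z=x+iy$ in which $M$ is a graph
$y=g(x)$, with $g(0)=0$ and $Dg(0)=0$. For small $a\in\R^n$, put
\[
  A_a(z)=a+ig(a)+\bigl(I+iDg(a)\bigr)z\,,\qquad u_a=u\circ A_a\,.
\]
In a small fixed box $P=\{|x|\le r_1,\ |y|\le r_1/2\}$, the zero set of $u_a$ is a
graph $y=g_a(x)$ with $|g_a(x)|\le|x|/4$. The function $g_a$ vanishes to second order
at $0$ and depends smoothly on $a$. Writing $h=|a-b|$, we therefore have
$|g_a-g_b|\le Ch|x|^2$. Also $|u_a-u_b|\le Ch$ on $P$. We claim that, for small $h$,
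\begin{equation}
\label{eq:translate}
   (1-C_2h)u_b-C_1h\bigl(|x|^2-|y|^2\bigr)\le u_a\qquad\text{on }P\,.
\end{equation}
If $C_1$ is large, this holds where $|x|=r_1$, and also on the graph of $g_a$, where
$u_b\le Ch|x|^2$. If $C_2$ is then large, it holds where $|y|=r_1/2$, because $u_b$ has
a positive lower bound there. The left side is plurisubharmonic, so
\eqref{eq:translate} follows from maximality of $u_a$.

Setting $x=0$ and exchanging $a$ and $b$, we get $|u_a(iy)-u_b(iy)|\le C|a-b||y|$. So
the functions $(a,y)\mapsto u_a(ity)/t$, with $|y|=1$, are Lipschitz uniformly in $t$.
Their pointwise convergence as $t\to0^+$ is therefore uniform. The same is true for
$U$, with the same limit. Finally, $(a,y)\mapsto A_a(iy)$ is a smooth chart in which
$|y|$ is comparable to $U$. Hence $(u-U)/U\to0$ uniformly, and
Theorem~\ref{thm:local} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
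(a) By Lemma~\ref{lem:uniform}, $u=U$ near $M$. Suppose that $u:X'\to[0,R')$ is
proper. Let $r_0$ be the supremum of the numbers $r<R'$ such that $\{U<r\}\subset X'$
and $u=U$ on this set. Assume that $r_0<R'$. Then $\{U<r_0\}$ lies in the compact set
$\{u\le r_0\}$. So $r_0<\sup U$, and $u=U$ on the compact subset $\{U\le r_0\}$ of $X'$.

Choose $r_0<r_1<R'$. For small $c>0$, the inequality $r_0+c(U-r_0)\le u$ holds on the
boundary of $\{u<r_1\}\cap\{U>r_0\}$. By maximality it holds inside. Thus
Lemma~\ref{lem:corner} applies at each point of $\{U=r_0\}$, with $\rho=U-r_0$ and
$k=1-c$. This contradicts the definition of $r_0$. Hence $u=U$ on
$\{U<R'\}\subset X'$. Because $u<R'$, this set is closed in $X'$, and so equals $X'$.

(b) A neighborhood of $M$ in the given manifold is biholomorphic, by a map fixing $M$,
to a neighborhood of $M$ in the model of Theorem~\ref{thm:DK}(b). Now apply (a).
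\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:illposed}]
(a) Let $f_0$ be a non-constant real analytic function on $N$; such functions are
dense. The Cauchy-Kovalevskaya theorem gives a short smooth geodesic $\psi_t$ with
$\psi_0=0$ and $\dot\psi_0=f_0$. Its leaves are graphs over a strip
$\{0\le\re\zeta<T\}$, and their boundary curves project to the orbits of the
Hamiltonian flow of $f_0$ \cite{Se,Do}. Let $b\not\equiv0$ be an arbitrarily small
smooth function supported in a flow box, so that every orbit leaves its support.

Suppose that $\varphi_t$ is a $C^1$ weak geodesic with $\varphi_0=0$ and
$\dot\varphi_0=f_0+b$. By Theorem~\ref{thm:local}, $\varphi=\psi$ near some boundary
point of each leaf. By Theorem~\ref{thm:leaves}, $\varphi=\psi$ on every leaf. So
$b\equiv0$, a contradiction.

(b) Let $F$ be a real analytic metric, with model $U$; such metrics are dense. Let
$b\not\equiv0$ be an arbitrarily small smooth function on $M$, supported in a ball that
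every geodesic leaves. Suppose that a weak model function $u$, of class $C^1$ off $M$,
induces $e^bF$, and restrict it to a small tube $\{U<r\}$. By Lemma~\ref{lem:uniform},
$u=U$ near some boundary point of each leaf. By Theorem~\ref{thm:leaves}, $u=U$ on the
whole tube, and again $b\equiv0$.
\end{proof}

\end{document}
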